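\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\ii}{\sqrt{-1}\,}
\renewcommand{\bar}{\overline}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Hypercomplex manifolds of K\"ahler type\\[3mm]
and Stokes' formula}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $(M,I,J,K)$ be a compact hypercomplex manifold such that $(M,I)$
carries a K\"ahler metric. Verbitsky proved that $(M,I)$ is then
holomorphically symplectic. We deduce this from the classical Hodge
theorem and two applications of Stokes' formula. The Calabi--Yau
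theorem, the Bogomolov decomposition and the Hodge theory of
HKT-manifolds are not needed.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Hypercomplex manifolds of K\"ahler type}

A {\bf hypercomplex structure} on a manifold $M$ is a triple of
integrable complex structures $I,J,K$ with $IJ=-JI=K$. A complex
manifold is {\bf holomorphically symplectic} if it has a closed
$(2,0)$-form which is non-degenerate at every point. The subject of
this note is the following theorem of Verbitsky.

\begin{theorem}[\cite{V-Kahler}]\label{main}
If $(M,I,J,K)$ is a compact hypercomplex manifold and $(M,I)$ carries
a K\"ahler metric, then $(M,I)$ is holomorphically symplectic.
\end{theorem}

\begin{proof}
This follows from Propositions \ref{step1}, \ref{step2} and
\ref{step3}; see Subsection \ref{steps}.
\end{proof}

In \cite{V-Kahler} the K\"ahler metric is used to build a
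non-degenerate $(2,0)$-form $\Omega$ with $\partial\Omega=0$, and the
symplectic form is obtained as a harmonic representative of $\Omega$.
We keep this plan. The difficulty is to show that the harmonic
representative is still non-degenerate. For this, \cite{V-Kahler}
first trivializes the canonical bundle on a finite cover, using the
structure theorem for K\"ahler manifolds with $c_1=0$
(\cite{Bogomolov}, \cite{Beauville}). A Lefschetz theorem for the
cohomology of a square root of the canonical bundle (\cite{V-HKT}) and
Serre duality then show that the class of $\Omega^n$ is non-zero,
where $n=\dim_\HH M$. Finally, Yau's theorem (\cite{Yau}) and
Bochner's principle make the harmonic form parallel.

The proof below uses none of these results, and involves no
connections or curvature. It depends only on the following consequence
of the Hodge theorem, for $p=1$ and $p=2$.

\begin{theorem}\label{hodge}
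On a compact K\"ahler manifold, any $\partial$-closed $(p,0)$-form
$\eta$ can be written as $\eta=\eta_0+\partial\beta$, where $\eta_0$
is a closed $(p,0)$-form and $\beta$ is a $(p-1,0)$-form.
\end{theorem}

\begin{proof}
Take for $\eta_0$ the $\partial$-harmonic part of $\eta$. It is closed
because $\Delta_d=2\Delta_\partial$. See \cite[Chapter 0, \S\S 6--7]{GH}.
\end{proof}

\subsection{HKT-forms and the steps of the proof}\label{steps}

From now on $(M,I,J,K)$ is a connected hypercomplex manifold of real
dimension $4n>0$. Forms are smooth and complex-valued. Hodge types,
the operators $\partial,\bar\partial$, the orientation and the word
``K\"ahler'' refer to $I$, unless we say otherwise. Each
$L\in\{I,J,K\}$ acts on forms by
\[
(L\eta)(x_1,\dots,x_p)=\eta(L^{-1}x_1,\dots,L^{-1}x_p).
\]
This action is $\C$-linear and multiplicative, and commutes with
conjugation. The operator $J$ exchanges the types $(p,q)$ and $(q,p)$,
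and $J^2=(-1)^p$ on $p$-forms.

\begin{definition}
An {\bf HKT-form} is a $\partial$-closed $(2,0)$-form $\Omega$ which
at each point $x\in M$ can be written as
\begin{equation}\label{hkt}
\Omega=\sum_{k=1}^{2n}\xi_k\wedge J\bar\xi_k
\end{equation}
for some basis $\xi_1,\dots,\xi_{2n}$ of $\Lambda^{1,0}_xM$.
\end{definition}

These are the $(2,0)$-forms of HKT-metrics (\cite{HP}, \cite{GP}), but
we shall only use the definition as stated. The proof has three steps.

\begin{proposition}\label{step1}
If $M$ is K\"ahler, then it has an HKT-form.
\end{proposition}

\begin{proof}
See Section \ref{sec-hkt}.
\end{proof}

\begin{proposition}\label{step2}
Let $M$ be compact and K\"ahler, and let $\Omega$ be an HKT-form. Then
for some real function $u$ the $(2n,0)$-form $\Theta=e^{-u}\Omega^n$
is closed and nowhere zero.
\end{proposition}

\begin{proof}
See Section \ref{sec-canonical}.
\end{proof}

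\begin{proposition}\label{step3}
Under the same assumptions, write $\Omega=\sigma+\partial\beta$ with
$d\sigma=0$, as in Theorem \ref{hodge}. Then $\sigma$ is
non-degenerate at every point.
\end{proposition}

\begin{proof}
See Section \ref{sec-symplectic}.
\end{proof}

Theorem \ref{main} follows: on each connected component, Proposition
\ref{step1} supplies $\Omega$, and Proposition \ref{step3} supplies a
holomorphic symplectic form $\sigma$.

\medskip

Proposition \ref{step1} is due to Verbitsky (\cite{V-Kahler}); we
reprove it from an identity which is needed again in the second step.
The work closest to Proposition \ref{step2} is \cite{V-canonical},
where triviality of the canonical bundle is a hypothesis, and the
paper of Fusi and Gentili \cite{FG}. They show that a compact
hypercomplex manifold has Obata holonomy in $SL(n,\HH)$ exactly when
it has a quaternionic Gauduchon metric and its first quaternionic
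Bott--Chern class vanishes (\cite[Theorem 1.1]{FG}). Proposition
\ref{step2} can also be derived from their theorem, by comparing this
class with the Chern--Ricci form. That comparison relies on an
identity for the Obata connection form of the canonical bundle
(\cite[Section 10.1]{V-HKT}).

Our integration by parts is a variant of a divergence formula in
\cite[Section 2.4]{FG}. The simplifying observation is that, with the
rescaling given by Theorem \ref{hodge}, the unwanted term in this
formula is purely imaginary. It can therefore be discarded without
being computed. The last step uses the pairing with $\bar\Theta$,
a standard device on $SL(n,\HH)$-manifolds (see e.g.\ \cite{GLV}).

\section{From K\"ahler forms to HKT-forms}\label{sec-hkt}

Let $R$ be the $C^\infty(M)$-linear derivation of the algebra of forms,
$R(\eta\wedge\eta')=R\eta\wedge\eta'+\eta\wedge R\eta'$, determined by
\[
R\xi=0,\qquad R\bar\xi=J\bar\xi
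\qquad\text{for all $(1,0)$-forms $\xi$.}
\]
It sends $(p,q)$-forms to $(p+1,q-1)$-forms. Up to a constant, this is
the raising operator of the $SU(2)$-action on forms, familiar from the
quaternionic Dolbeault complex (\cite{V-Dolbeault}). For a version of
the next lemma on $1$-forms, see \cite[Section 2.3]{FG}.

\begin{lemma}\label{commute}
$\partial R=R\partial$.
\end{lemma}

\begin{proof}
Let $z$ be a local holomorphic function. For any integrable complex
structure $L$, the form $dLd\bar z=2\ii\partial_L\bar\partial_L\bar z$
has type $(1,1)$ with respect to $L$, so it is fixed by $L$. Since
$Kd\bar z=-JId\bar z=-\ii Jd\bar z$, the form
\[
dJd\bar z=\ii dKd\bar z
\]
is fixed by both $J$ and $K$, and hence by $I=JK$. As $I$ acts by $-1$
on $(2,0)$-forms, its $(2,0)$-part vanishes: $\partial(Jd\bar z)=0$.

Now $\partial R-R\partial$ is an odd derivation. It vanishes on
functions and on the coordinate forms $dz_k$ by the definition of $R$,
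and on the forms $d\bar z_k$ by what we have just shown. These
generate the algebra of forms locally.
\end{proof}

At any point, a real $(1,1)$-form $\rho$ can be diagonalized in some
basis $\xi_1,\dots,\xi_{2n}$ of $(1,0)$-forms. Then
\begin{equation}\label{diag}
\rho=\ii\sum_k\lambda_k\,\xi_k\wedge\bar\xi_k,\qquad
R\rho=\ii\sum_k\lambda_k\,\xi_k\wedge J\bar\xi_k,\qquad
\lambda_k\in\mathbb R.
\end{equation}

\begin{proof}[Proof of Proposition \ref{step1}]
Let $\omega$ be a K\"ahler form, and put $\Omega=-\ii R\omega$. Lemma
\ref{commute} gives $\partial\Omega=0$. For $\rho=\omega$ we may take
all $\lambda_k=1$ in \eqref{diag}, which gives \eqref{hkt}.
\end{proof}

\section{Stokes' formula and the canonical bundle}\label{sec-canonical}

We begin with some standard linear algebra (cf.\ \cite[Section 2]{AV}).
A $(2p,0)$-form $\eta$ is {\bf $J$-real} if $J\bar\eta=\eta$. Products
and real linear combinations of $J$-real forms are $J$-real. For a
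$(1,0)$-form $\xi$, the form $\xi\wedge J\bar\xi$ is $J$-real, because
$J(\bar\xi\wedge J\xi)=-J\bar\xi\wedge\xi$.

Fix $x\in M$. The map $\xi\mapsto J\bar\xi$ on $V=\Lambda^{1,0}_xM$ is
antilinear with square $-1$, so it makes $V$ a quaternionic vector
space of dimension $n$. The $J$-real elements of $\Lambda^{2n,0}_xM$
form a real line, which contains all the products
\begin{equation}\label{product}
\zeta_1\wedge J\bar\zeta_1\wedge\dots\wedge\zeta_n\wedge J\bar\zeta_n,
\qquad \zeta_1,\dots,\zeta_n\in V.
\end{equation}
Such a product is non-zero exactly when $\zeta_1,\dots,\zeta_n$ is an
$\HH$-basis of $V$. Since $GL(n,\HH)$ is connected, all the non-zero
products lie in the same open half-line. We call the elements of this
half-line {\bf positive}.

\begin{lemma}\label{positive}
Let $\Omega$ be as in \eqref{hkt}, and let $\alpha\in V$ be non-zero.
Then $\Omega^n$ and $\alpha\wedge J\bar\alpha\wedge\Omega^{n-1}$ are
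positive.
\end{lemma}

\begin{proof}
Both forms expand into sums of products \eqref{product}, so it is
enough to find one non-zero term in each sum. The $\xi_k$ span $V$.
Hence some $n$ of them form an $\HH$-basis, and some $n-1$ of them
complete $\alpha$ to an $\HH$-basis.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step2}]
By Lemma \ref{positive}, $\Omega^n$ is nowhere zero. Therefore
$\partial\bar\Omega^n=\alpha_0\wedge\bar\Omega^n$ for a unique
$(1,0)$-form $\alpha_0$, and $\partial^2=0$ gives $\partial\alpha_0=0$.
By Theorem \ref{hodge},
\[
\alpha_0=a+\partial(u+\ii v),
\]
where $a$ is a closed $(1,0)$-form and $u,v$ are real functions. The
form $\Theta=e^{-u}\Omega^n$ is positive and satisfies
\[
d\bar\Theta=\partial\bar\Theta=\alpha\wedge\bar\Theta,
\qquad\text{where }\alpha=a+\ii\partial v.
\]
We must show that $\alpha=0$.

The $(1,1)$-form $\partial\bar\alpha=-\ii\partial\bar\partial v$ is
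real. By Lemma \ref{commute} and \eqref{diag},
\[
\partial(J\bar\alpha)=R(\partial\bar\alpha)=\ii\psi,
\qquad\text{with $\psi$ $J$-real.}
\]
Define functions $f$ and $h$ by
\[
\alpha\wedge J\bar\alpha\wedge\Omega^{n-1}=f\,\Theta,\qquad
\psi\wedge\Omega^{n-1}=h\,\Theta.
\]
Both are real, since $\Theta$ and the two left-hand sides are
$J$-real. By Lemma \ref{positive}, $f\geq0$, and $f$ vanishes only
where $\alpha$ does. On forms of type $(2n-1,2n)$ we have
$d=\partial$. Using $\partial\Omega=0$, we obtain
\begin{align*}
d\big(J\bar\alpha\wedge\Omega^{n-1}\wedge\bar\Theta\big)
&=\big(\alpha\wedge J\bar\alpha+\partial(J\bar\alpha)\big)
  \wedge\Omega^{n-1}\wedge\bar\Theta\\
&=(f+\ii h)\,\Theta\wedge\bar\Theta.
\end{align*}
As the complex dimension is even, $\Theta\wedge\bar\Theta$ is a real,
positive volume form. The real part of Stokes' formula thus reads
\[
\int_M f\,\Theta\wedge\bar\Theta=0.
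\]
Hence $f=0$, and so $\alpha=0$.
\end{proof}

\section{The harmonic part of an HKT-form}\label{sec-symplectic}

\begin{proof}[Proof of Proposition \ref{step3}]
Let $\Theta=e^{-u}\Omega^n$ be given by Proposition \ref{step2}. The
$(2n,0)$-forms $\sigma^n$ and $\Theta$ are closed, hence holomorphic,
and $\Theta$ has no zeros. Since $M$ is compact and connected,
$\sigma^n=c\,\Theta$ for a constant $c$. Both $\Omega$ and $\sigma$
are $\partial$-closed, so
\[
\Omega^n-\sigma^n=\partial\tau,\qquad\text{where }
\tau=\beta\wedge\sum_{k=0}^{n-1}\Omega^k\wedge\sigma^{n-1-k}.
\]
The form $\tau\wedge\bar\Theta$ has type $(2n-1,2n)$ and $\bar\Theta$
is closed, so $d(\tau\wedge\bar\Theta)=\partial\tau\wedge\bar\Theta$.
By Stokes' formula,
\[
c\int_M\Theta\wedge\bar\Theta
=\int_M\sigma^n\wedge\bar\Theta
=\int_M\Omega^n\wedge\bar\Theta
=\int_M e^{u}\,\Theta\wedge\bar\Theta>0.
\]
Thus $c\neq0$, and $\sigma^n$ vanishes nowhere. This proves
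Proposition \ref{step3}, and with it Theorem \ref{main}.
\end{proof}

\begin{remark}
In Sections \ref{sec-canonical} and \ref{sec-symplectic} the K\"ahler
metric enters only through the conclusion of Theorem \ref{hodge}. That
conclusion also follows from the $\partial\bar\partial$-lemma. Indeed,
if $\eta$ is a $\partial$-closed $(p,0)$-form, then $d\eta$ is an exact
$(p,1)$-form, so it equals $\bar\partial\partial\beta$ for some
$(p-1,0)$-form $\beta$, and $\eta-\partial\beta$ is closed. The same
proof therefore shows that a compact hypercomplex manifold with an
HKT-form is holomorphically symplectic whenever $(M,I)$ satisfies the
$\partial\bar\partial$-lemma.
\end{remark}

\end{document}
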